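# Convex Reconstruction of Magnetization from Scanning NV Magnetometry without a Domain Mask

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconstructions of magnetic domain patterns from stray-field images usually rely on a guess of the pattern, because many magnetizations share one field. We determine exactly when the guess is unnecessary. Consider a simply connected film element of known outline and saturation magnetization, magnetized uniformly through its thickness. We prove that one noise-free NV scan determines a Lipschitz texture if and only if the texture has no flux-closure loop. If all loops have the same sense, the texture is the unique maximizer or minimizer of the toroidal moment among the magnetizations that fit the scan. A dipole state therefore needs no domain prior, and a Landau state, core included, needs one bit. Both are recovered by a convex program with $L^2$ error $O(1/\log(1/\sigma))$ at noise level $\sigma$. No method achieves a better rate over the class of textures considered. Uniqueness also holds for every core-free texture of finite exchange energy. The results are analytical.

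---

Spintronic devices hold information in nanoscale domain patterns, and scanning nitrogen-vacancy (NV) magnetometry images the stray fields of these patterns quantitatively [1]. Inferring the pattern is harder. Divergence-free in-plane magnetizations produce no external field [2], so a scan leaves an entire scalar function undetermined.

Recent methods supply that function through a prior, using untrained neural networks [3,4] or topological constraints [5]. Scholl *et al.* [6] reconstructed dipole and Landau states in Permalloy with a deep image prior, and found a user-supplied domain mask necessary. Setescak *et al.* [7] use the micromagnetic energy instead, and note that their nonconvex fit can depend on initialization and need not return the true state. The recovery theorems known to us concern unidirectional, sparsely supported or piecewise constant magnetizations [2,8–10]. Total-variation regularization has a unique minimizer [9,11], but this need not be the true texture.

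Here we show that the bound $|\mathbf M|\le M_s$, together with the sample outline, can replace the domain mask. We give a necessary and sufficient condition for uniqueness, a convex reconstruction, and its optimal noise rate. The closest antecedent is the thin-film theory of DeSimone *et al.* [12], which extends that of van den Berg and of Bryant and Suhl [13]. They relax the saturation constraint, parametrize fields of equal charge by a stream function, and select a viscosity solution as a model of the domain pattern. We use the same parametrization and prove when that selection is the true state. The unit-length constraint was also used to interpret NV images of skyrmions in Ref. [14].

The sample occupies $\Omega\times(-d,0)$, where $\Omega\subset\mathbb R^2$ is bounded by a Lipschitz Jordan curve. Its magnetization is $M_s m(x)$, with $x\in\Omega$, $m=(m_\parallel,m_z)$ and $|m|=1$. A *core* is a point where $m_\parallel=0$. We call $m$ *core-free* if $\operatorname{ess\,sup}|m_z|<1$.

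The sensor records the field along an axis $n$ with $n_z\neq0$, at height $z_0>0$, on a bounded nonempty open window $W$. In units of $\mu_0M_s$, a magnetization $u$ gives the signal $Au$, where

$$
\widehat{Au}(k)=\tfrac12e^{-|k|z_0}\big(1-e^{-|k|d}\big)\,(n_z-i\omega\cdot n_\parallel)\,\big(\hat u_z-i\omega\cdot\hat u_\parallel\big). \tag{1}
$$

Here $\omega=k/|k|$ and $\hat u(k)=\int u\,e^{-ik\cdot x}dx$. Equation (1) is the usual thin-sheet kernel integrated over the thickness. Lengths are dimensionless, and $C,c>0$ denote constants that may change from line to line.

We impose two constraints on a candidate $u$.

**Outline and Saturation**: $u$ belongs to the convex set $\mathcal U$ of measurable fields with $|u|\le1$ in $\Omega$ and $u=0$ outside. No smoothness is required of $u$.

**Circulation**: Let $J$ be the counterclockwise rotation by $90^\circ$. We extremize the toroidal moment $T(u)=\int Jx\cdot u_\parallel\,dx$.

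Given data $b$ with $\|b-Am\|_{L^2(W)}\le\sigma$, the reconstruction is

$$
\text{maximize } T(u)\quad\text{over } u\in\mathcal U \text{ with } \|Au-b\|_{L^2(W)}\le\sigma, \tag{2}
$$

or the corresponding minimization. Both problems are convex, so every local optimum is global.

The first lemma quantifies what the scan measures. Its noise-free case is known for thin plates [2]. Lemmas 1 and 2 are proved under Associated Content.

**Lemma 1.** *There are $C,\alpha>0$, depending only on the sample geometry and the instrument, with the following property. If $w$ is a difference of two members of $\mathcal U$ and $\|Aw\|_{L^2(W)}\le\sigma\le1$, then for every $K\ge1$,*

$$|\hat w_z(k)|+|\omega\cdot\hat w_\parallel(k)|\le C\sigma^\alpha e^{CK}\qquad(0<|k|\le K).$$

Let $\mathcal S$ be the set of $u\in\mathcal U$ with $Au=Am$ on $W$. By Lemma 1, $w=u-m$ then has $w_z=0$ and $\nabla\cdot w_\parallel=0$ in $\mathbb R^2$. Hence $w=(J\nabla\psi,0)$ for a Lipschitz function $\psi$. Since the exterior of $\Omega$ is connected, we may take $\psi=0$ there. Conversely, every such $w$ is silent by Eq. (1).

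Put $v=Jm_\parallel$. Then $|u|^2=1-2v\cdot\nabla\psi+|\nabla\psi|^2$, so $\mathcal S$ corresponds exactly to the Lipschitz functions with

$$
v\cdot\nabla\psi\ge\tfrac12|\nabla\psi|^2\ \text{ a.e. in }\Omega,\qquad\psi=0\ \text{ outside }\Omega. \tag{3}
$$

We call these functions *feasible*. They satisfy $|\nabla\psi|\le2$, and integration by parts gives

$$
T(u)=T(m)-2\int\psi\,dx. \tag{4}
$$

Let $\Gamma\subset\Omega$ be a $C^1$ simple closed curve with counterclockwise unit tangent $\mathbf t$. We call $\Gamma$ a *counterclockwise loop* of $m$ if $m_\parallel\cdot\mathbf t>0$ at every point of $\Gamma$. It is a *clockwise loop* if $m_\parallel\cdot\mathbf t<0$ at every point.

**Lemma 2.** *Let $\psi$ be feasible, with $h=\max\psi>0$. Set $m_\varepsilon=m_\parallel$ if $m$ is Lipschitz. If only $m\in H^1(\Omega)$, let $m_\varepsilon(x)$ be the average of $m_\parallel$ over the disc $B(x,\varepsilon)$. For all small $\varepsilon$, there is a $C^1$ simple closed curve in $\{\psi\ge h/4\}$ along which $m_\varepsilon\cdot\mathbf t>0$.*

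Inequality (3) is the subsolution condition for Mañé's Hamiltonian. For $C^2$ vector fields on closed surfaces, Fathi, Figalli and Rifford [15] used a Sard-type theorem to identify its Aubry set with the chain-recurrent set. Lemma 2 is a counterpart for the rougher fields needed here.

**Theorem 1.** *Let $m$ be Lipschitz on $\overline\Omega$.*

*(a) On $\mathcal S$, the moment $T$ has exactly one maximizer $u^+$ and exactly one minimizer $u^-$. Both have unit length almost everywhere in $\Omega$.*

*(b) $m=u^+$ if and only if $m$ has no clockwise loop. Likewise, $m=u^-$ if and only if $m$ has no counterclockwise loop.*

*(c) $\mathcal S=\{m\}$ if and only if $m$ has no loop. Otherwise a second saturated magnetization gives the same scan.*

*Proof.* (a) The feasible functions are uniformly Lipschitz, and (3) is convex in $\nabla\psi$. They therefore form a compact set in the uniform norm. This set is closed under pointwise maxima and minima.

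Let $\psi^*$ maximize $\int\psi$. For any feasible $\psi$, the function $\max(\psi,\psi^*)$ is feasible and so equals $\psi^*$. Thus $\psi^*$ is the largest feasible function. By Eq. (4), it gives the unique minimizer $u^-$.

Saturation follows from Perron's argument. Suppose $\psi^*$ has gradient $p$ at $x_0\in\Omega$, with $v(x_0)\cdot p>|p|^2/2$. Define

$$\varphi(x)=\psi^*(x_0)+p\cdot(x-x_0)+\kappa\,(r/2-|x-x_0|).$$

Choose $\kappa>0$ small, and then $r>0$ small. The function $\varphi$ satisfies the inequality in (3) on $B(x_0,r)$ and lies below $\psi^*$ on its boundary. Replacing $\psi^*$ by $\max(\psi^*,\varphi)$ in this disc gives a feasible function that is larger at $x_0$, a contradiction. Hence equality holds in (3) almost everywhere, which means $|u^-|=1$. The substitution $(m,\psi)\to(-m,-\psi)$ gives the statements about $u^+$.

(b) If there is no counterclockwise loop, Lemma 2 shows that every feasible $\psi$ is nonpositive. Equation (4) then gives $m=u^-$.

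Conversely, let $\Gamma$ be a counterclockwise loop. After a $C^1$-small perturbation we may assume it is smooth. Its inward normal is $J\mathbf t$, and $v\cdot J\mathbf t=m_\parallel\cdot\mathbf t>0$. Let $\varrho$ be the distance to $\Gamma$ inside $\Gamma$, and zero outside. For some $c,r>0$ we have $v\cdot\nabla\varrho\ge c$ on $\{0<\varrho<r\}$. Then $\psi=c\min(\varrho,r)$ is feasible and has positive integral, so $m\ne u^-$. The other statement is symmetric.

(c) If there is no loop, then $u^+=u^-=m$. So $T$ is constant on $\mathcal S$, and $\mathcal S=\{m\}$ by (a). If there is a loop, one of the saturated fields $u^\pm$ differs from $m$. ∎

The fields $u^\pm$ depend only on the scan. For exact data, the gap $T(u^+)-T(u^-)$ is therefore a test of uniqueness that requires no knowledge of $m$.

For noisy data, the solutions of (2) converge to $u^+$ in $L^2$ as $\sigma\to0$. Indeed, each weak limit lies in $\mathcal S$ and has moment at least $T(u^+)$, so it equals $u^+$. The convergence is strong because $|u|\le1=|u^+|$.

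We now apply the criterion to the two patterns studied in Ref. [6]. The dipole state is core-free, as are the C and S states. For such states, finite exchange energy suffices.

**Theorem 2.** *If $m\in H^1(\Omega)$ is core-free, then $\mathcal S=\{m\}$.*

*Proof.* Suppose a feasible $\psi$ is nonzero. By symmetry we may assume $h=\max\psi>0$. Lemma 2 gives a curve $\Gamma$ on which $m_\varepsilon\cdot\mathbf t>0$. Thus $m_\varepsilon$ has the same winding number on $\Gamma$ as the tangent, which is one by Hopf's theorem on turning tangents.

Since $|\nabla\psi|\le2$, the curve and the region it encloses lie in $\Omega$ at distance at least $h/8$ from $\partial\Omega$. In that region, Poincaré's inequality gives

$$|m_\varepsilon(x)|\ge\operatorname{ess\,inf}|m_\parallel|-C\|\nabla m\|_{L^2(B(x,\varepsilon))}.$$

The right side is positive for small $\varepsilon$, uniformly in $x$. A continuous field without zeros inside $\Gamma$ has winding number zero on $\Gamma$, a contradiction. ∎

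For the Landau state, suppose that a Lipschitz $m$ circulates about a point $a$, meaning $J(x-a)\cdot m_\parallel(x)\ge0$ throughout $\Omega$. On any simple closed curve, the tangent $\mathbf t$ at the point farthest from $a$ is a positive multiple of $J(x-a)$. Hence there is no clockwise loop, and $m=u^+$. The reconstruction needs neither the position of the core nor the shape of the walls. It needs only the sense of circulation.

That bit cannot be removed in general. On a disc, the textures $\pm s(r)e_\phi+m_z(r)e_z$ give identical scans.

The farthest-point argument also covers axially symmetric skyrmions. A Bloch skyrmion equals $u^+$ or $u^-$. A Néel skyrmion has no loop and is determined outright.

We next turn to noise. Extend a Lipschitz $m$ to a Lipschitz field on $\mathbb R^2$ with $|m|\le1$ and Lipschitz constant $\Lambda$. The extension is only a tool, and $Am$, $T(m)$ and $u-m$ still refer to the sample.

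Let $G\supset\overline\Omega$ be a smooth Jordan domain. For $x\in G$, let $\tau(x)$ be the time at which the orbit of $\dot x=-v(x)$ starting at $x$ first leaves $G$. We say that $m$ has *finite mean escape time* if $\tau\in L^1(G)$ for some such extension and domain. Both patterns have this property.

**Core-Free States**: Take $G$ so close to $\Omega$ that $v\neq0$ on $\overline G$. By the Poincaré–Bendixson theorem, a half-orbit confined to $\overline G$ would produce a closed orbit. That orbit would enclose a zero of $v$, which is impossible. So every half-orbit leaves $\overline G$. By compactness, the escape times are bounded in both time directions.

**Landau States**: Suppose that $m$ has a single core $a\in\Omega$, that $J(x-a)\cdot m_\parallel\ge c|x-a|^2$ near $a$, and that $v$ has no closed orbit in $\overline\Omega$. The last condition holds, for example, if $J(x-a)\cdot m_\parallel>0$ on $\overline\Omega\setminus\{a\}$.

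In a small open disc $D$ about $a$, the flow obeys $\frac{d}{dt}|x-a|^2\ge2c|x-a|^2$. An orbit therefore leaves $D$ within time $C(1+|\log|x-a||)$ and never returns. By Poincaré–Bendixson, it then leaves $\overline\Omega$. By compactness, all orbits starting in some neighborhood of $\overline\Omega\setminus D$ reach a fixed distance from $\overline\Omega$ in bounded time. For $G$ close enough to $\Omega$, it follows that $\tau\le C(1+|\log|x-a||)$, which is integrable. Clockwise states are handled by changing the sign of $m$.

**Theorem 3.** *Let $m$ be Lipschitz with finite mean escape time. If $u\in\mathcal U$ and $\|Au-Am\|_{L^2(W)}\le\sigma\le\frac12$, then*

$$
\|u-m\|_{L^2(\Omega)}^2\le\frac{C}{\log^2(1/\sigma)}+C\,\big(T(m)-T(u)\big)_+ . \tag{5}
$$

*The constant depends only on the sample geometry, the instrument, $G$, $\Lambda$ and $\|\tau\|_{L^1}$. For core-free $m$ the last term can be dropped, with $C$ depending on the escape times in both directions.*

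The true state is admissible in (2). Any solution $u$ therefore has $T(u)\ge T(m)$ and $\|Au-Am\|_{L^2(W)}\le2\sigma$. For small $\sigma$, this gives

$$\|u-m\|_{L^2}\le C/\log(1/\sigma).$$

For a core-free state, every $u\in\mathcal U$ that fits the data obeys this bound.

*Proof.* *Step 1: smoothing.* Let $w=u-m$, set to zero outside $\Omega$. Choose an even Schwartz function $\eta\ge0$ with $\int\eta=1$ and $\hat\eta$ supported in the unit disc. Put $\eta_\varepsilon=\varepsilon^{-2}\eta(\cdot/\varepsilon)$ and $w_\varepsilon=\eta_\varepsilon*w$. Define the measured part $\zeta$ by

$$\hat\zeta(k)=\hat\eta(\varepsilon k)\,\big(\omega(\omega\cdot\hat w_\parallel),\ \hat w_z\big).$$

Then $w_\varepsilon=(J\nabla\psi,0)+\zeta$ for a smooth function $\psi$.

Lemma 1 with $K=1/\varepsilon$ gives $|\zeta|\le C\varepsilon^{-2}\sigma^\alpha e^{C/\varepsilon}$. Choose $\varepsilon=C_1/\log(1/\sigma)$, with $C_1$ so large that $\sigma^\alpha e^{C/\varepsilon}\le\sigma^{\alpha/2}$. Then $|\zeta|\le C\varepsilon^2$. We may assume $\varepsilon\le1$, since (5) is otherwise trivial.

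The decay of $\eta$ gives

$$
|w_\varepsilon(x)|+(\eta_\varepsilon*|w|^2)(x)\le C\varepsilon^2(1+|x|)^{-4}\qquad(x\notin G). \tag{6}
$$

Thus $|\nabla\psi|\le C\varepsilon^2$ on $\partial G$. After adding a constant, $|\psi|\le C\varepsilon^2$ there as well.

*Step 2: saturation.* In $\Omega$, the conditions $|m+w|\le1=|m|$ give $m\cdot w\le-|w|^2/2$. Outside $\Omega$ both sides vanish. Hence, for all $x$ and almost all $y$,

$$m(x)\cdot w(y)\le-\tfrac12|w(y)|^2+\Lambda|x-y||w(y)|\le-\tfrac14|w(y)|^2+\Lambda^2|x-y|^2 .$$

Integrate against $\eta_\varepsilon(x-y)\,dy$ and use $m\cdot w_\varepsilon=-v\cdot\nabla\psi+m\cdot\zeta$. The result is

$$
v\cdot\nabla\psi\ge\tfrac14\,\eta_\varepsilon*|w|^2-C\varepsilon^2. \tag{7}
$$

*Step 3: the stream function.* By (7), $\psi$ increases at rate at most $C\varepsilon^2$ along $\dot x=-v$. Following the orbit to $\partial G$ gives

$$\psi(x)\ge-C\varepsilon^2(1+\tau(x)).$$

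Convolution with $\eta_\varepsilon$ preserves $T$, because $\eta$ is even. Using (6) and integrating by parts on $G$,

$$T(u)-T(m)=\int_Gx\cdot\nabla\psi+O(\varepsilon^2)=-2\int_G\psi+O(\varepsilon^2).$$

Since $|\psi|=\psi+2\max(-\psi,0)$ and $\tau$ is integrable,

$$
\|\psi\|_{L^1(G)}\le\tfrac12\big(T(m)-T(u)\big)_++C\varepsilon^2. \tag{8}
$$

For core-free $m$, the orbits of $\dot x=+v$ also give $\psi\le C\varepsilon^2$. Then (8) holds without the $T$ term.

*Step 4: conclusion.* Integrate (7) over $G$, using (6) and $|\nabla\cdot v|\le2\Lambda$:

$$\tfrac14\|w\|_{L^2}^2\le\int_Gv\cdot\nabla\psi+C\varepsilon^2\le2\Lambda\|\psi\|_{L^1(G)}+C\varepsilon^2 .$$

Together with (8), this proves (5). ∎

The standoff distance enters in two ways. First, it must be calibrated. The signal depends smoothly on $z_0$, uniformly over $\mathcal U$, so a small error $\Delta z$ is absorbed by increasing $\sigma$ by $C|\Delta z|$. Finite pixel size and small errors in $M_s$ or $n$ are absorbed in the same way.

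Second, the factor $e^{-|k|z_0}$ makes the logarithm unavoidable. We show this with an oscillating perturbation, as is customary for severely ill-posed problems [16].

**Theorem 4.** *Fix $\Lambda>0$ and $G$. For all small $\sigma$, there are in-plane unit textures $m_\pm$ with Lipschitz constant at most $\Lambda$ and escape times at most $2\operatorname{diam}G$ such that*

$$\|Am_+-Am_-\|_{L^2(\mathbb R^2)}\le\sigma,\qquad\|m_+-m_-\|_{L^2(\Omega)}\ge c/\log(1/\sigma).$$

The data $b=Am_+$ are compatible with both textures. Every reconstruction method therefore errs by at least half their distance on one of them.

*Proof.* Choose coordinates with $[-2\rho,2\rho]^2\subset\Omega$, and let $N\ge1$ be an integer. Let $\chi$ be the indicator of $[-\rho,\rho]^2$ convolved $N$ times with the uniform probability density on $[-\rho/N,\rho/N]^2$. Then $\chi$ is supported in $[-2\rho,2\rho]^2$, and

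$$0\le\chi\le1,\qquad\hat\chi(0)=4\rho^2,\qquad|\nabla\chi|\le 2N/\rho,\qquad|\hat\chi(k)|\le4\rho^2\Big(\frac{N}{\rho|k_2|}\Big)^{N}.$$

Set

$$q=2eN/\rho,\qquad g=\frac{c_0}{N}\,\chi\cos(qx_2),\qquad m_\pm=\big(\sqrt{1-g^2},\ \pm g,\ 0\big).$$

For small fixed $c_0\le\frac12$, the Lipschitz constants are at most $\Lambda$. The second component of $v$ exceeds $\frac12$, which bounds the escape times.

For $|k|\le q/2$ we have $|k_2\pm q|\ge q/2$, so $|\hat g(k)|\le Ce^{-N}$. Equation (1) and Plancherel's theorem give

$$\|Am_+-Am_-\|_{L^2}\le C\big(e^{-N}+e^{-qz_0/2}\big)\le Ce^{-cN}.$$

On the other hand,

$$\int g\cos(qx_2)\,dx=\frac{c_0}{2N}\big(\hat\chi(0)+\hat\chi(0,2q)\big)\ge\frac{c_0\rho^2}{N},$$

so $\|g\|_{L^2}\ge c/N$. Take the least $N$ with $Ce^{-cN}\le\sigma$. ∎

These results have limits. They assume a known outline, a known uniform $M_s$, no holes, and no variation through the thickness. Textures with loops of both senses, such as a diamond state with two opposite vortices, equal neither $u^+$ nor $u^-$ and need further information. We have not evaluated the constants or tested program (2) numerically. We therefore make no claim about its accuracy at the signal-to-noise ratios of Ref. [6].

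In summary, for a saturated thin element the ambiguity of stray-field imaging is caused exactly by flux-closure loops. Without loops, one exact scan determines all three components of the magnetization. With loops of one sense, the scan and that sense determine them. For dipole and Landau states, a convex program replaces the domain mask and the initial guess, with a logarithmic error rate that is optimal over the class of Theorem 3.

## Associated Content

**Proof of Lemma 1.** We use the following propagation-of-smallness theorem [17]. Let $f$ be real analytic on a ball $B_{2r}\subset\mathbb R^p$, with $|\partial^\beta f|\le M|\beta|!\,(\rho r)^{-|\beta|}$ for all $\beta$, where $0<\rho\le1$. Let $E\subset B_r$ have positive measure. Then

$$
\sup_{B_r}|f|\le CM^{1-\theta}\Big(\frac1{|E|}\int_E|f|\Big)^{\theta}, \tag{9}
$$

where $C$ and $\theta\in(0,1)$ depend only on $p$, $\rho$ and $|E|/|B_r|$. For complex $f$ we apply this to the real and imaginary parts.

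Put the origin in the scan plane, and choose $R$ so that the sample and $W$ lie in the ball of radius $R$. The field component $f=n\cdot\mathbf B$ generated by $w$ is harmonic outside the sample and is $O(|X|^{-3})$, uniformly in $w$. Interior estimates for harmonic functions give the derivative bounds required in (9) on the scan plane. Taking $E=W$ yields $|Aw|\le C\sigma^{\theta_1}$ for $|x|\le8R$.

The Kelvin transform $|X|^{-1}f(X/|X|^2)$ is harmonic and uniformly bounded for $|X|<1/(2R)$, the singularity at the origin being removable. Apply (9) to its restriction to the scan plane, with $r=1/(6R)$ and $E=\{1/(8R)<|x|<r\}$. Combining the two estimates gives $|Aw(x)|\le C\sigma^{\theta_2}(1+|x|)^{-1}$ on the whole plane. Interpolation with $|Aw|\le C(1+|x|)^{-3}$ gives

$$|Aw|\le C\sigma^{\theta_2/4}(1+|x|)^{-5/2},\qquad\text{hence}\qquad|\widehat{Aw}|\le C\sigma^{\theta_2/4}.$$

For a unit vector $\omega$, define

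$$F_\omega(\xi)=\hat w_z(\xi\omega)-i\omega\cdot\hat w_\parallel(\xi\omega).$$

This function is entire in $\xi$, with $|F_\omega(\xi)|\le Ce^{R|\operatorname{Im}\xi|}$. For $K/2\le\xi\le K$, Eq. (1) and $n_z\ne0$ give $|F_\omega(\xi)|\le C\sigma^{\theta_2/4}e^{Kz_0}$.

Apply (9) to $s\mapsto F_\omega(Ks)$ on $(-2,2)$, with $E=(\frac12,1)$. Cauchy's estimates allow $\rho=1$ and $M=Ce^{RK}$. We obtain $|F_\omega(\xi)|\le C\sigma^\alpha e^{CK}$ for all real $|\xi|\le K$, uniformly in $\omega$.

At $k=|k|\omega$, the values $F_\omega(|k|)$ and $F_{-\omega}(-|k|)$ equal $\hat w_z\mp i\omega\cdot\hat w_\parallel$. Adding and subtracting them proves the lemma. ∎

**Proof of Lemma 2.** Let $X=\{\psi\ge h/4\}$ and $\varepsilon<h/16$. Since $|\nabla\psi|\le2$, the disc $B_x=B(x,\varepsilon)$ lies in $\Omega$ for every $x\in X$. Let $\psi_\varepsilon(x)$ be the average of $\psi$ over $B_x$. This function is $C^1$, its gradient is the average of $\nabla\psi$, and $|\psi_\varepsilon-\psi|<h/8$.

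Put $v_\varepsilon=Jm_\varepsilon$. In both cases of the lemma, there is a finite measure $\nu$ on $\Omega$ such that

$$\int_{B_x}|v(y)-v_\varepsilon(x)|^2dy\le C\varepsilon^2\nu(B_x).$$

In the Lipschitz case, $\nu$ is a multiple of area. In the $H^1$ case, take $d\nu=|\nabla m|^2dy$ and use Poincaré's inequality.

Call $x\in X$ *bad* if $v_\varepsilon(x)\cdot\nabla\psi_\varepsilon(x)\le0$. The bad points form a compact set. At a bad point, (3) gives

$$\tfrac12\int_{B_x}|\nabla\psi|^2\le\int_{B_x}\big(v-v_\varepsilon(x)\big)\cdot\nabla\psi .$$

By Cauchy–Schwarz,

$$
\int_{B_x}|\nabla\psi|^2\le C\varepsilon^2\nu(B_x). \tag{10}
$$

We show that the set of values of $\psi_\varepsilon$ at bad points has small measure. Tile the plane by closed squares $Q$ of diameter $\varepsilon$. In each square containing a bad point, choose one that maximizes $\int_{B_x}|\nabla\psi|$, and call its disc $B_Q$. The discs $B_Q$ have bounded overlap.

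If $x,x'\in Q$ are bad, then $B_x$ and $B_{x'}$ share a fixed fraction of their area. The $L^1$ Poincaré inequality on each disc gives

$$|\psi_\varepsilon(x)-\psi_\varepsilon(x')|\le C\varepsilon^{-1}\int_{B_Q}|\nabla\psi| .$$

Let $Z_\varepsilon$ be the part of $\bigcup_QB_Q$ where $\nabla\psi\ne0$. Summing (10) gives $\int_{Z_\varepsilon}|\nabla\psi|^2\le C\varepsilon^2$. The set of bad values therefore has measure at most

$$C\varepsilon^{-1}\int_{Z_\varepsilon}|\nabla\psi|\le C|Z_\varepsilon|^{1/2}.$$

For every $\delta>0$,

$$|Z_\varepsilon|\le\big|\{0<|\nabla\psi|<\delta\}\big|+C\varepsilon^2/\delta^2 .$$

Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $|Z_\varepsilon|\to0$.

For small $\varepsilon$ we can thus choose $s\in(h/2,3h/4)$ that is not a bad value. The level set $\{\psi_\varepsilon=s\}$ is nonempty, compact and contained in $X$, and $v_\varepsilon\cdot\nabla\psi_\varepsilon>0$ on it. It is consequently a finite union of $C^1$ simple closed curves.

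Take a curve that borders the unbounded component of the complement of this level set. In that component $\psi_\varepsilon<s$, so along the curve $\nabla\psi_\varepsilon$ is a positive multiple of the inward normal $J\mathbf t$. Hence $m_\varepsilon\cdot\mathbf t=v_\varepsilon\cdot J\mathbf t>0$. ∎

## References

1. L. Rondin *et al.*, Rep. Prog. Phys. **77**, 056503 (2014).
2. L. Baratchart, D. P. Hardin, E. A. Lima, E. B. Saff, and B. P. Weiss, Inverse Problems **29**, 015004 (2013).
3. A. E. E. Dubois *et al.*, Phys. Rev. Applied **18**, 064076 (2022).
4. D. A. Broadway, M. Flaks, A. E. E. Dubois, and P. Maletinsky, Phys. Rev. Applied **23**, 044012 (2025).
5. C. Yao *et al.*, Phys. Rev. Applied **24**, 064020 (2025).
6. Z. Scholl, J. Woods, C. Phatak, and H. Arava, arXiv:2604.23431.
7. A. Setescak *et al.*, arXiv:2602.17180.
8. L. Baratchart, C. Villalobos Guillén, D. P. Hardin, M. C. Northington, and E. B. Saff, arXiv:1809.08334.
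9. L. Baratchart, C. Villalobos Guillén, and D. P. Hardin, ESAIM: COCV **27**, 87 (2021).
10. L. Baratchart, C. Gerhards, A. Kegeles, and P. Menzel, arXiv:2103.05999.
11. L. Baratchart, D. P. Hardin, and C. Villalobos Guillén, arXiv:2610.11719.
12. A. DeSimone, R. V. Kohn, S. Müller, F. Otto, and R. Schäfer, arXiv:cond-mat/0005057.
13. H. A. M. van den Berg, J. Appl. Phys. **60**, 1104 (1986); P. Bryant and H. Suhl, Appl. Phys. Lett. **54**, 2224 (1989).
14. Y. Dovzhenko *et al.*, Nat. Commun. **9**, 2712 (2018).
15. A. Fathi, A. Figalli, and L. Rifford, Commun. Pure Appl. Math. **62**, 445 (2009).
16. N. Mandache, Inverse Problems **17**, 1435 (2001).
17. S. Vessella, Forum Math. **11**, 695 (1999); in the form of J. Apraiz, L. Escauriaza, G. Wang, and C. Zhang, arXiv:1202.4876, Theorem 4.
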